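# Parameter space geometry of the quartic oscillator and the double well beyond perturbation theory: Exact classical metric and curvature at the barrier top

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical metric tensor of the quartic oscillator in closed form, for both signs of the quadratic term, and prove that it gives the semiclassical limit of the quantum metric tensor and of its scalar curvature. The exact classical metric is analytic where the quadratic term vanishes, although its truncated series diverge there. Its curvature is singular only at the separatrix. In that region we obtain the quantum metric and curvature explicitly, with all logarithmic corrections summed and a power-law error. When the $n$th level crosses the barrier top, the curvature changes sign, grows from order $n^{-2}$ to order $(\ln n)^{-3}$, and has a minimum asymptotic to $-6[28\zeta(3)+(-1)^n\pi^3]/\ln^3n$. We also show that the ground-state metric is determined, at every coupling, by the energy and one derivative of it.

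## I. Introduction

The quantum metric tensor (QMT) measures how fast an eigenstate changes with the parameters of its Hamiltonian [1], and it is a standard probe of quantum phase transitions [2,3]. For integrable systems it has a counterpart, the classical metric tensor (CMT) [4,5]. A basic nonlinear system on which to compare them is

$$H=\frac{p^2}{2}+V(q),\qquad V=\frac k2q^2+\frac{\lambda}{4!}q^4,\qquad \lambda>0, \tag{1}$$

which has a double well for $k<0$.

Gonzalez, Chávez-Carlos, Hirsch and Vergara [6] computed the ground-state QMT of (1) numerically and, for $k>0$, to tenth order in $\lambda$. They compared it with truncated series for the CMT, replacing each power of the action by a separately adjusted number. The agreement was good except near $k=0$, where the truncated series blow up. They also associated the extrema of the numerical curvature with the spreading of the state over the two wells. Hernández, Díaz and Vergara [7] later carried the quantum series to order 100 for $k>0$ and resummed it numerically, with an accuracy that deteriorates as $k\to0$ and for excited states.

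For an excited state, the change from one allowed region to two occurs at the barrier top. This is the simplest excited-state quantum phase transition [8]. Its quantization rule and eigenfunctions are well understood [9–12], and fidelity susceptibilities at such transitions have been studied numerically [13]. Recently Kam and Kuo [14] obtained the CMT and Hannay angle of a nonlinear spin in closed form and showed that the angle diverges at the separatrix. They studied the quantum rounding of this divergence numerically, and their data did not single out an asymptotic law. To our knowledge no such law has been derived for the curvature of the QMT.

In this article we replace the series of Ref. [6] by exact expressions and its comparison by two theorems. Section III gives exact relations for every eigenstate, a convergent formula for the ground state at all $(k,\lambda)$, and the closed form of the CMT. Section IV proves that the quantum and classical metrics and curvatures agree in the semiclassical limit, with no adjusted constants, down to a distance $\hbar^{1-\delta}$ from the barrier energy. Section V solves the remaining window and contains our main result.

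We use Symanzik scaling [15], hypervirial identities [16], the Dalgarno–Lewis equation [17], and WKB approximations with error bounds [18]. The idea of representing an adiabatic deformation by an operator linear in momentum appears in Ref. [19].

## II. Metrics on the parameter space

### A. Quantum metric tensor

The parameters are $(x^1,x^2)=(k,\lambda)$. Each eigenvalue $E=E_n$ is simple, and its eigenfunction $\Psi=\Psi_n$ has parity $(-1)^n$. We take $\Psi$ real and normalized and write $\langle\cdot\rangle$ for its expectation values. Then [1,2]

$$g_{ij}=\langle\partial_i\Psi|\partial_j\Psi\rangle=\sum_{m\ne n}\frac{\langle\Psi_n|\partial_iH|\Psi_m\rangle\langle\Psi_m|\partial_jH|\Psi_n\rangle}{(E_m-E_n)^2}. \tag{2}$$

Only states of the same parity contribute. We denote the scalar curvature of $g$ by $R$ and set

$$Y=\partial_kH=q^2/2,\qquad X=\langle Y\rangle=\partial_kE .$$

Inside expectation values of functions of $q$, the symbol $p^2$ means $2(E-V(q))$. We write $f\lesssim f'$ for $f=O(f')$, and $f\asymp f'$ when this holds in both directions.

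### B. Classical metric tensor

Consider an orbit of action $I$ and frequency $\omega$, and let $\beta_i^{(m)}$ be the Fourier coefficients of $\partial_iH$ along it. The CMT is [4–6]

$$g^{\rm cl}_{ij}=\sum_{m\neq0}\frac{\beta_i^{(m)}\beta_j^{(-m)}}{(m\omega)^2}=\langle G_iG_j\rangle_{\rm cl}. \tag{3}$$

Here $\langle\cdot\rangle_{\rm cl}$ is the time average and $G_i$ is the zero-mean solution of $\dot G_i=\partial_iH-\langle\partial_iH\rangle_{\rm cl}$. The curvature $R^{\rm cl}$ is computed at fixed $I$. On functions of $(k,E)$, the $k$ derivative at fixed $I$ is $\partial_k+X^{\rm cl}\partial_E$, where $X^{\rm cl}=\langle Y\rangle_{\rm cl}$.

## III. Exact results for the single and double well

### A. Quantum analysis

#### 1. QMT from scaling and sum rules

A change of variable gives $e^{s/2}\Psi(e^sq;k,\lambda)=\Psi(q;e^{4s}k,e^{6s}\lambda)$. With $D=q\partial_q+\frac12$, this implies

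$$D\Psi=(4k\partial_k+6\lambda\partial_\lambda)\Psi .$$

Define

$$A=\hbar^2\|D\Psi\|^2,\qquad B=\hbar^2\langle D\Psi|\partial_k\Psi\rangle,\qquad C=\hbar^2\|\partial_k\Psi\|^2 .$$

The components of the metric are then

$$\hbar^2g_{11}=C,\qquad \hbar^2g_{12}=\frac{B-4kC}{6\lambda},\qquad \hbar^2g_{22}=\frac{A-8kB+16k^2C}{36\lambda^2}. \tag{4}$$

We have $\Delta:=AC-B^2>0$. Indeed, applying $H-E$ to a linear relation between $\partial_k\Psi$ and $\partial_\lambda\Psi$ would give one between $1$, $q^2$ and $q^4$.

In coordinates $(k,\lambda)=(e^{4s}t,e^{6s}\lambda_0)$ we have $\hbar^2g=C\,dt^2+2B\,dt\,ds+A\,ds^2$, with coefficients evaluated at $(t,\lambda_0)$. Completing the square gives $d\rho^2+A\,d\tilde s^2$ with $d\rho=\sqrt{\Delta/A}\,dt$. This metric has scalar curvature $-2(\sqrt A)_{\rho\rho}/\sqrt A$, so

$$R=-\frac{\hbar^2}{\sqrt\Delta}\,\partial_k\!\left(\frac{\partial_kA}{\sqrt\Delta}\right). \tag{5}$$

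For a real function $v(q)$, put

$$P_v=v\partial_q-\tfrac12v',\qquad \mathcal L_0v=2(V-E)v'+V'v,\qquad \mathcal Lv=\mathcal L_0v-\tfrac{\hbar^2}{4}v''' .$$

The Schrödinger equation and integration by parts give

$$(H-E)P_v\Psi=-(\mathcal Lv)\Psi, \tag{6}$$

$$\langle\Psi|P_v\Psi\rangle=-\langle v'\rangle,\qquad \|P_v\Psi\|^2=\frac{\langle p^2v^2\rangle}{\hbar^2}+\frac34\langle(v^2)''\rangle+\frac14\langle v'^2\rangle. \tag{7}$$

In particular $\langle\mathcal Lv\rangle=0$. Taking $v=q^{2j+1}$ yields the usual recursion for $\mu_j=\langle q^{2j}\rangle$:

$$\frac{(2j+3)\lambda}{12}\mu_{j+2}=2(2j+1)E\mu_j-2(j+1)k\mu_{j+1}+\frac{\hbar^2}{2}j(4j^2-1)\mu_{j-1}, \tag{8}$$

with $\mu_0=1$ and $\mu_1=2X$.

Equation (7) with $v=q$ gives $A=\langle p^2q^2\rangle+3\hbar^2/4$. The identities $(H-E)Y\Psi=-\hbar^2D\Psi$ and $(H-E)\partial_k\Psi=-(Y-X)\Psi$ give $B=\langle Y^2\rangle-X^2$. Using (8), we obtain for every eigenstate

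$$A=\frac85\left[EX-\frac{k(E-2kX)}{\lambda}\right]+\frac{9\hbar^2}{20},\qquad B=\frac{2(E-2kX)}{\lambda}-X^2. \tag{9}$$

Thus only $C$ requires information beyond $E$ and $\partial_kE$.

#### 2. QMT of the ground state

For $n=0$, these two numbers also determine $C$. Form the $N\times N$ matrices

$$M_{ij}=\mu_{i+j}-\mu_i\mu_j,\qquad S_{ij}=2\hbar^2\,ij\,\mu_{i+j-1},$$

whose entries are polynomials in $E$ and $X$ by (8). Then, for all real $k$ and all $\lambda>0$,

$$g_{11}=\lim_{N\to\infty}\tfrac14\left(MS^{-1}MS^{-1}M\right)_{11}. \tag{10}$$

To prove this, write $\partial_k\Psi_0=f\Psi_0$. The function $f$ is even, $\langle f\rangle=0$, and $\frac{\hbar^2}2\langle f'^2\rangle=\langle\partial_k\Psi_0|H-E_0|\partial_k\Psi_0\rangle$ is finite. For every polynomial $u$,

$$\tfrac{\hbar^2}{2}\langle f'u'\rangle=-\langle(Y-X)u\rangle .$$

Let $f_N$ be the projection of $f$, in the norm $\langle f'^2\rangle^{1/2}$, on the span of $q^{2i}-\mu_i$ for $1\le i\le N$. Its coefficients are $-\frac12(S^{-1}M)_{i1}$, so the $N$th term of (10) is $\langle f_N^2\rangle$.

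Polynomials are dense in $L^2(\Psi_0^2dq)$ because $\Psi_0$ decays exponentially. Hence $\langle(f'-f_N')^2\rangle\to0$. The spectral gap gives

$$\langle(f-f_N)^2\rangle\le\frac{\hbar^2\langle(f'-f_N')^2\rangle}{2(E_2-E_0)},$$

which proves (10).

The first approximant is $B^3/(\hbar^4X^2)$. For $k=\hbar=1$ it expands as $\frac1{32}-\frac{11}{512}\lambda+\cdots$, and these two coefficients agree with Ref. [6].

### B. Classical analysis

#### 1. Closed form of the CMT

The equations of motion give $d(qp)/dt=2E-4k\partial_kH-6\lambda\partial_\lambda H$. Hence $4kG_1+6\lambda G_2=-qp=-\dot Y$. The CMT is therefore given by the right sides of (4), with

$$A^{\rm cl}=\langle q^2p^2\rangle_{\rm cl},\qquad B^{\rm cl}=-\langle G_1\dot Y\rangle_{\rm cl}=\langle Y^2\rangle_{\rm cl}-(X^{\rm cl})^2,\qquad C^{\rm cl}=\langle G_1^2\rangle_{\rm cl}.$$

Since $\mathcal L_0v=-d(vp)/dt$, Eqs. (8) and (9) hold classically with $\hbar=0$. Canonical dilations preserve $I$, so $R^{\rm cl}$ is given by (5) without the factor $\hbar^2$.

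It remains to find $X^{\rm cl}$ and $C^{\rm cl}$. Let $E>\min V$ and $E\ne0$. The variable $y=q^2$ obeys

$$\dot y^2=8y\left(E-\frac k2y-\frac\lambda{24}y^2\right)=\frac\lambda3(e_1-y)(y-e_2)(y-e_3),$$

with $e_1>e_2>e_3$. Here $e_2=0$ if $E>0$, and $e_3=0$ if $E<0$. In both cases

$$y=e_3+(e_1-e_3)\,{\rm dn}^2(\Omega t|m),\qquad m=\frac{e_1-e_2}{e_1-e_3},\qquad \Omega^2=\frac{\lambda(e_1-e_3)}{12}.$$

Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of parameter $m$. The mean of $Y$ and the angular frequency of $y$ are

$$X^{\rm cl}=\frac{e_3}2+\frac{6\Omega^2}{\lambda}\frac{\mathsf E}{\mathsf K},\qquad \omega_*=\frac{\pi\Omega}{\mathsf K}. \tag{11}$$

Thus $\omega_*=2\omega$ for $E>0$ and $\omega_*=\omega$ for $E<0$.

Integration gives $G_1=(6\Omega/\lambda)Z(\Omega t)$, where $Z$ is Jacobi's zeta function. In terms of the nome $\varrho$, two classical identities are [20]

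$$Z(u)=\frac{2\pi}{\mathsf K}\sum_{j\ge1}\frac{\varrho^j\sin(j\pi u/\mathsf K)}{1-\varrho^{2j}},\qquad 1-24\sum_{j\ge1}\frac{\varrho^{2j}}{(1-\varrho^{2j})^2}=\frac{4\mathsf K^2}{\pi^2}\left(\frac{3\mathsf E}{\mathsf K}+m-2\right).$$

They imply $3\langle Z^2\rangle_{\rm cl}=\pi^2/(4\mathsf K^2)+2-m-3\mathsf E/\mathsf K$. Since $e_1+e_2+e_3=-12k/\lambda$, we also have $\Omega^2(2-m)=-k-\lambda e_3/4$. Combining these with (11),

$$\boxed{\,g^{\rm cl}_{11}=C^{\rm cl}=\frac{3}{\lambda^2}\left(\omega_*^2-4k-2\lambda X^{\rm cl}\right).} \tag{12}$$

Equations (4), (9), (11) and (12) give the whole CMT. They include the orbits above the barrier, which were not treated in Ref. [6]. At small action, (12) becomes

$$\frac{I^2}{32}-\frac{11}{768}\lambda I^3+\cdots\quad(k=1),\qquad \frac{3I}{\sqrt2\,\lambda}+\frac{13}{32}I^2+\cdots\quad(k=-1),$$

in agreement with the tables of that reference.

The roots $e_i$ are simple off the separatrix, and $\partial_EI>0$. Hence the CMT at fixed $I$ is real analytic there. It is also positive definite, because $G_1$ and $G_2$ are linearly independent. In particular, neither the metric nor its curvature is singular at $k=0$. The divergence found there in Ref. [6] comes from truncating a series in $I\lambda/|k|^{3/2}$.

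#### 2. Behavior near the separatrix

Take $k=-1$ and $\lambda=6$, and let $T_c=\ln(16/|E|)$. As $E\to0$ from either side, $1-m=|E|(1+O(E))$, $2\mathsf K=T_c+O(ET_c)$ and $\mathsf E=1+O(ET_c)$. Up to $O(E)$, therefore,

$$X^{\rm cl}=\frac2{T_c},\quad A^{\rm cl}=\frac{16}{15T_c},\quad B^{\rm cl}=\frac4{3T_c}-\frac4{T_c^2},\quad C^{\rm cl}=\frac13-\frac2{T_c}+\frac{\pi^2}{3T_c^2}. \tag{13}$$

The remainders are built from convergent power series and $\ln|E|$. Each $E$ derivative costs a factor $1/|E|$, while a $k$ derivative at fixed $E$ costs nothing. Consequently, at fixed action and up to factors $1+O(1/T_c)$,

$$\Delta^{\rm cl}=\frac{16}{45T_c},\qquad \partial_kA^{\rm cl}=\frac{32}{15ET_c^3},\qquad \partial_k^2A^{\rm cl}=-\frac{64}{15E^2T_c^4}.$$

Also $\partial_k\Delta^{\rm cl}=O(|E|^{-1}T_c^{-3})$. Equation (5) then gives

$$R^{\rm cl}=\frac{12}{E^2T_c^3}\left[1+O(1/T_c)\right]. \tag{14}$$

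The classical metric stays bounded but degenerates at the separatrix, and its curvature tends to $+\infty$.

## IV. Comparison of the classical and quantum metrics

We compare each eigenstate with the orbit of the same energy. Write $\Lambda=2+|\ln|E||$.

**Theorem 1.** *Fix $\lambda>0$, $\delta\in(0,1)$ and a compact set $\mathcal K\subset\{(k,E):E>\min V\}$. As $\hbar\to0$, uniformly over eigenstates with $(k,E)\in\mathcal K$ and $|E|\ge\hbar^{1-\delta}$,*

$$\hbar^2g_{ij}=g^{\rm cl}_{ij}+O\!\left(\frac{\hbar^2\Lambda^{c}}{E^2}\right),\qquad \frac{R}{\hbar^2}=R^{\rm cl}+O\!\left(\frac{\hbar^2\Lambda^{c}}{E^4}\right), \tag{15}$$

*where $c$ is an absolute constant.*

The set $\mathcal K$ may contain points with $k=0$ and points of the separatrix. Away from the separatrix both errors are $O(\hbar^2)$. There the Bohr–Sommerfeld rule identifies the orbit by $I=(n+\frac12)\hbar$ for $E>0$, and by $I=(\lfloor n/2\rfloor+\frac12)\hbar$ for $E<0$.

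For the proof we rescale $q$ so that $\lambda=6$. We construct $v$ with $\mathcal Lv\approx Y-X$, so that $P_v\Psi$ approximates $\partial_k\Psi$ by (6).

### A. Inversion of the classical operator

Set

$$z=\frac{y-e_2}{e_1-e_2},\qquad \sigma=\frac{e_2-e_3}{e_1-e_2},\qquad \Pi(z)=z(1-z)(z+\sigma).$$

On $\mathcal K$ we have $e_1-e_2\asymp1$ and $|e_2|\lesssim\sigma\asymp|E|$. The classical average is the average over $[0,1]$ with weight $\Pi^{-1/2}$.

Fix a real point $(k_0,E_0)$, where $\sigma=\sigma_0$. Let $(k,E)$ range over a complex bidisc $\mathbb D$ around it. We take its radius to be a small fixed multiple of $|E_0|$, so that $|\sigma-\sigma_0|\le\sigma_0/8$. For $\frac18\le\eta\le\frac14$, define the convex domain

$$\mathcal U_\eta=\bigcup_{0\le z_0\le1}\{z:|z-z_0|<\eta(z_0+\sigma_0)\}.$$

On it, ${\rm Re}(z+\sigma)\asymp r:=|z|+\sigma_0$ and $|y|\lesssim r$.

Let $F$ be holomorphic on $\mathcal U_\eta\times\mathbb D$, with supremum norm $\|F\|$. The weight $\Pi^{-1/2}$ has small argument on $[0,1]$, so $|\langle F\rangle_{\rm cl}|\le2\|F\|$. Put $\tilde F=F-\langle F\rangle_{\rm cl}$. The equation $\mathcal L_0v=\tilde F$ is solved by

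$$v=2qw,\qquad w=-\frac{1}{2(e_1-e_2)^2\sqrt{\Pi(z)}}\int_0^z\frac{\tilde F(\zeta)\,d\zeta}{\sqrt{\Pi(\zeta)}} .$$

For ${\rm Re}\,z<2/3$, the substitution $\zeta=tz$ shows that $w$ is holomorphic and that

$$|w|\lesssim\frac{\|F\|}{\sqrt r}\int_0^1\frac{dt}{\sqrt{t(t|z|+\sigma_0)}}\lesssim\frac{\Lambda\|F\|}{r}.$$

For ${\rm Re}\,z>1/3$ we may integrate from $1$ instead, because $\tilde F$ has zero mean. The substitution $\zeta=1-t(1-z)$ then gives the same conclusions.

On a slightly smaller $\mathcal U_{\eta'}$, Cauchy's estimate gives $|\partial_y^jw|\lesssim\Lambda\|F\|r^{-1-j}$. Hence the operator

$$\mathcal TF:=\tfrac14v'''=3w_y+12yw_{yy}+4y^2w_{yyy}$$

satisfies

$$\|\mathcal TF\|\lesssim\Lambda|E|^{-2}\|F\|. \tag{16}$$

For $\|F\|\le1$, the same bounds give

$$|p^2v^2|\lesssim\Lambda^2,\qquad |v'|^2+|(v^2)''|\lesssim\Lambda^2|E|^{-2}. \tag{17}$$

The functions $p^2v^2$, $v'$ and $(v^2)''$ are again holomorphic in $z$. We will shrink $\eta$ only finitely many times.

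### B. Expectation values

For real parameters, let $\chi(q)$ be a smooth even cutoff equal to $1$ for $-\sigma/32\le z\le33/32$ and supported in $-\sigma/16\le z\le17/16$. We can arrange $\chi^{(j)}=O(|E|^{-j/2})$.

On a neighborhood of ${\rm supp}(1-\chi)$ of width $\asymp|E|^{1/2}$, we have $V-E\gtrsim|E|(1+q^4)$. Apply the identity

$$\tfrac{\hbar^2}2\|(\xi\Psi)'\|^2+\langle(V-E)\xi^2\rangle=\tfrac{\hbar^2}2\langle\xi'^2\rangle$$

to nested cutoffs $\xi$ supported in that neighborhood. Each step gains a factor $O(\hbar^2/E^2)=O(\hbar^{2\delta})$. Hence the integral of $(1+q^4)\Psi^2$ over ${\rm supp}(1-\chi)$ is smaller than every power of $\hbar$.

Let $v_j$ be the solution of Sec. IV A for the function $\mathcal T^jF$, and define

$$v=\chi\sum_{j<N}\hbar^{2j}v_j,\qquad [F]_N=\sum_{j<N}\hbar^{2j}\langle\mathcal T^jF\rangle_{\rm cl}.$$

Where $\chi=1$, the sum telescopes to $\mathcal Lv=F-[F]_N-\hbar^{2N}\mathcal T^NF$. Elsewhere $\mathcal Lv$ is bounded by a power of $1/\hbar$ times $\|F\|$. By (16) and $\langle\mathcal Lv\rangle=0$,

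$$\|(\mathcal Lv-\chi F+[F]_N)\Psi\|\lesssim\hbar^{\delta N}\|F\|,\qquad \langle\chi F\rangle=[F]_N+O(\hbar^{\delta N}\|F\|). \tag{18}$$

### C. A lower bound on the level spacing

We claim that no other eigenvalue of the same parity lies within $\hbar^5$ of $E$. Suppose that $\tilde\Psi$ has this parity and energy $E+\gamma$, with $0<|\gamma|\le\hbar^5$.

Take $N=1$ and $F=z^2(1-z)^2(z-b)(1-b-z)$. For a small fixed $b>0$ we have $\langle F\rangle_{\rm cl}\gtrsim1/\Lambda$. Moreover $F\le0$ outside the set $\mathcal J=\{q:b\le z\le1-b\}$, and $p\asymp1$ on $\mathcal J$.

By (6), all matrix elements of $\mathcal Lv$ in the span of $\Psi$ and $\tilde\Psi$ are $O(\gamma\hbar^{-2})$. The first estimate in (18) also holds for $\tilde\Psi$. Thus every normalized real combination $\Phi$ of the two states satisfies

$$\int_{\mathcal J}\Phi^2dq\gtrsim\langle\Phi|\chi F|\Phi\rangle\gtrsim1/\Lambda. \tag{19}$$

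On the other hand, the Wronskian $\hbar(\Psi\tilde\Psi'-\tilde\Psi\Psi')$ vanishes at $q=0$ and has derivative $-2\gamma\Psi\tilde\Psi/\hbar$. It is therefore $O(\hbar^4)$. Hence some normalized combination has $\Phi=O(\hbar^2)$ and $\hbar\Phi'=O(\hbar^2)$ at a point of $\mathcal J$.

On $\mathcal J$, the function $\mathcal E=(p^2\Phi^2+\hbar^2\Phi'^2)^{1/2}$ obeys $|\mathcal E'|\lesssim\mathcal E+|\gamma\tilde\Psi|/\hbar$. Gronwall's inequality and parity give $\Phi=O(\hbar^2)$ throughout $\mathcal J$. This contradicts (19).

### D. Metric and curvature

Now take $F=Y$. Equation (18) gives $X=[Y]_N+O(\hbar^{\delta N})$, and (6) gives

$$\|(H-E)(P_v\Psi-\partial_k\Psi)\|=O(\hbar^{\delta N}).$$

Since $v$ is odd, $P_v\Psi$ has the parity of $\Psi$. The spacing bound therefore implies $\partial_k\Psi=P_v\Psi+\langle v'\rangle\Psi+O(\hbar^{\delta N-5})$ in norm. By (7),

$$C=\langle p^2v^2\rangle+\hbar^2\left[\tfrac34\langle(v^2)''\rangle+\tfrac14\langle v'^2\rangle-\langle v'\rangle^2\right]+O(\hbar^{\delta N-5}).$$

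Apply (18) to each expectation value, and note that $pv_0=-G_1$. With (16) and (17) we obtain functions $X_N$ and $C_N$, holomorphic on $\mathbb D$, such that

$$X-X_N(k,E),\ \ C-C_N(k,E)=O(\hbar^{\delta N-5}), \tag{20}$$

$$X_N-X^{\rm cl},\ \ C_N-C^{\rm cl}=O(\hbar^2\Lambda^3|E|^{-2})\quad\text{on }\mathbb D. \tag{21}$$

Together with (4) and (9), this proves the first part of (15).

After a slight enlargement of $\mathcal K$, Eq. (20) holds along the eigenvalue curve for $|k-k_0|\le\hbar^6$. By (A1), the third derivatives of its left sides are bounded by a power of $1/\hbar$ that does not depend on $N$. The interpolation inequality (A2) then makes their first two derivatives $O(\hbar^4)$ once $N$ is large.

Along the eigenvalue curve, $X_N$ and $C_N$ are differentiated by $\partial_k+X\partial_E$. Cauchy's estimate applied to (21) therefore gives, for $Q\in\{A,B,C\}$ and $j\le2$,

$$\partial_k^jQ=(\partial_k+X^{\rm cl}\partial_E)^jQ^{\rm cl}+O(\hbar^2\Lambda^{c}|E|^{-2-j}).$$

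The main term is $O(\Lambda^c|E|^{-j})$. By Sec. III B, $\Delta^{\rm cl}\gtrsim1/\Lambda$ on $\mathcal K$. Every term of (5) contains exactly two derivatives, so the second part of (15) follows after increasing $c$. ∎

## V. Metric and curvature at the barrier top

For $k<0$, define

$$h=\frac{\hbar\lambda}{6|k|^{3/2}},\qquad \varepsilon=\frac{E_n}{\hbar\sqrt{|k|}},\qquad a=\begin{cases}1/4,&n\text{ even},\\ 3/4,&n\text{ odd}.\end{cases}$$

Rescaling $q$ and the energy brings any such point to $k=-1$, $\lambda=6$, $\hbar=h$, $E=h\varepsilon$, without changing $R$. We use these units from now on.

Let $\psi=\Gamma'/\Gamma$ be the digamma function, and set

$$\Theta(\varepsilon)=\varepsilon\ln\frac8h-2\arg\Gamma\!\left(a+\frac{i\varepsilon}2\right),\qquad T(\varepsilon)=\Theta'(\varepsilon)=\ln\frac8h-{\rm Re}\,\psi\!\left(a+\frac{i\varepsilon}2\right).$$

For large $|\varepsilon|$, $T$ approaches the classical period $T_c$. Its derivatives obey $T^{(j)}=O((1+|\varepsilon|)^{-j})$ for $j\ge1$.

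**Theorem 2.** *As $h\to0$, uniformly over eigenstates with $|\varepsilon|\le h^{-1/20}$, the following hold with error $O(h^{1/7})$:*

$$A=\frac{16}{15T},\qquad B=\frac4{3T}-\frac4{T^2},\qquad C=\frac13-\frac2T+\frac{\pi^2}{3T^2}+\frac{2T''}{3T^3}-\frac{T'^2}{T^4}, \tag{22}$$

$$\boxed{\,R=\frac{12}{\sqrt W}\frac{d}{d\varepsilon}\!\left(\frac{T'}{T^2\sqrt W}\right),\qquad W=T-11+\frac{30+\pi^2}{T}+\frac{2T''-45}{T^2}-\frac{3T'^2}{T^3}.} \tag{23}$$

*Moreover, there is a constant $E_*>0$ such that, uniformly for small $h$ and $|h\varepsilon|\le E_*$,*

$$R=\frac3{T^3}\left[{\rm Re}\,\psi''\!\left(a+\frac{i\varepsilon}2\right)+O\!\left(\frac1{(1+\varepsilon^2)T}\right)\right]. \tag{24}$$

Compared with (13), the period $T_c$ is replaced by $T$, and $C$ acquires two extra terms. Their sum is $2/(3T^2)$ times the Schwarzian derivative of $\Theta$.

In the proof, $\ell=\ln(1/h)$, and $\doteq$ means equality up to $O(h^\alpha)$ for every $\alpha<1/6$. Powers of $\ell$ are absorbed by this notation.

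### A. Levels and transition matrix elements

Appendix B establishes two facts for $|\varepsilon|\le h^{-1/12}$. First, the levels of a given parity are labeled by consecutive integers $j$, with

$$\Theta(\varepsilon_j)=2\pi j+\left(a+\tfrac12\right)\pi-\frac4{3h}+O(h^{1/6}). \tag{25}$$

Second, the solution $u_\varepsilon$ that decays at $+\infty$ can be normalized so that

$$\int_{h^{1/3}}^\infty Yu_\varepsilon u_{\varepsilon'}\,dq=\frac14\hat Y(\varepsilon-\varepsilon')+O(h^{1/6}),\qquad \hat Y(\nu)=\frac{\pi\nu}{\sinh(\pi\nu/2)}. \tag{26}$$

In this window $T\asymp\ell$, so consecutive $\varepsilon_j$ are separated by $\asymp1/\ell$.

Now vary $k=-1+h\kappa$ for $|\kappa|\le1$, keeping $\lambda$ and $\hbar$ fixed. Follow a level $\varepsilon(\kappa)=E/h$ with $|\varepsilon(0)|\le\frac12h^{-1/12}$. By scaling, $4/(3h)$ in (25) is replaced by $4/(3h)-2\kappa+O(h)$, and the other changes lie within the error. The label $j$ is constant by continuity. Hence

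$$\varepsilon(\kappa)=\Theta^{-1}\big(\Theta(\varepsilon(0))+2\kappa\big)+O(h^{1/6}).$$

By (A1), every $\kappa$ derivative of $\varepsilon$ and of $C$ is bounded by a power of $\ell$. Inequality (A2), with $M$ arbitrarily large, lets us differentiate the last equation any fixed number of times in the sense of $\doteq$. In particular,

$$X=\frac{d\varepsilon}{d\kappa}\doteq\frac2T. \tag{27}$$

Substitution in (9) gives $A$ and $B$ in (22), together with their $\kappa$ derivatives.

For $q>0$, write the eigenfunction of level $\varepsilon_j$ as $b_ju_{\varepsilon_j}/\sqrt2$ with $b_j>0$. The region $|q|<h^{1/3}$ contributes $O(h^{2/3})$ to any matrix element $Y_{ij}$. Therefore

$$Y_{ij}=b_ib_j\left[\tfrac14\hat Y(\varepsilon_i-\varepsilon_j)+O(h^{1/6})\right]+O(h^{2/3}).$$

For $i=j$, comparison with (27) gives $b_j^2\doteq4/T(\varepsilon_j)$. Hence

$$Y_{ij}\doteq\frac{\hat Y(\varepsilon_i-\varepsilon_j)}{\sqrt{T(\varepsilon_i)T(\varepsilon_j)}}. \tag{28}$$

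### B. The spectral sum

Fix $\varepsilon=\varepsilon_j$ with $|\varepsilon|\le2h^{-1/20}$. By (2),

$$C=\sum_{i\ne j}\frac{Y_{ij}^2}{(\varepsilon_i-\varepsilon)^2}.$$

Since $\sum_{i\neq j}Y_{ij}^2=B=O(1)$, the terms with $|\varepsilon_i-\varepsilon|>\frac14h^{-1/12}$ contribute $O(h^{1/6})$.

In the other terms, insert (28) and replace $\varepsilon_i$ by the root $z_i$ of $\Theta(z_i)-\Theta(\varepsilon)=2\pi(i-j)$. By (25), $z_i-\varepsilon_i=O(h^{1/6})$. The errors can be summed because $\sum_{i\ne j}|\varepsilon_i-\varepsilon|^{-s}=O(\ell^s)$ over these terms for $s=2,3$. We obtain

$$C\doteq\frac1T\sum_{i\ne j}\frac{f(z_i)}{T(z_i)},\qquad f(z)=\frac{\pi^2}{\sinh^2[\pi(z-\varepsilon)/2]}. \tag{29}$$

The terms with $|z_i-\varepsilon|>\ell$ contribute $O(h^3)$ and may be dropped.

We evaluate the sum with the kernel

$$J(z)=\frac12\cot\frac{\Theta(z)-\Theta(\varepsilon)}2 ,$$

which has residue $1/T(z_i)$ at $z_i$. Integrate $fJ$ around a rectangle with horizontal sides ${\rm Im}\,z=\pm\frac14$. Choose its vertical sides to cross the real axis at points $\varepsilon\pm\ell+O(1)$ where $J=0$.

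In this rectangle $\Theta$ is holomorphic and $\Theta'(z)=\ell-\ln(1+|z|)+O(1)$. Thus ${\rm Re}\,\Theta'\ge0.9\,\ell$ and ${\rm Im}\,\Theta'=O(1)$. This has three consequences:

- All poles of $J$ inside the rectangle are real.
- $J$ is bounded on the vertical sides, where $f=O(h^3)$.
- $J=\mp i/2+O(h^{1/5})$ on the upper and lower sides, respectively.

A primitive of $f$ is $-2\pi\coth[\pi(z-\varepsilon)/2]$. Its integral along either horizontal side, from left to right, is therefore $-4\pi+O(h^3)$. Hence

$$\frac1{2\pi i}\oint fJ\,dz\doteq-2 .$$

Near $z=\varepsilon$, with $x=z-\varepsilon$,

$$f=\frac4{x^2}-\frac{\pi^2}3+O(x^2),\qquad J=\frac1{Tx}-\frac{T'}{2T^2}+\left(\frac{T'^2}{4T^3}-\frac{T''}{6T^2}-\frac T{12}\right)x+O(x^2).$$

Subtracting the residue at this point gives

$$\sum_{i\ne j}\frac{f(z_i)}{T(z_i)}\doteq\frac T3-2+\frac{\pi^2}{3T}+\frac{2T''}{3T^2}-\frac{T'^2}{T^3}.$$

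With (29), this is the formula for $C$ in (22). By scaling it holds for all $|\kappa|\le1$, and by (A1) and (A2) it may be differentiated in $\kappa$.

### C. Scalar curvature

Equation (22) gives $\Delta\doteq16W/(45T^2)$, which is of order $1/\ell$. By (27), the operator $\hbar\partial_k=\partial_\kappa$ acts on these expressions as $(2/T)\,d/d\varepsilon$. Hence

$$\frac{\partial_\kappa A}{\sqrt\Delta}\doteq-\frac{8\sqrt{45}}{15}\,\frac{T'}{T^2\sqrt W},$$

and (5) gives (23).

To prove (24), first let $|\varepsilon|\le h^{-1/20}$. We have $W=T+O(1)$ and $W'=O((1+|\varepsilon|)^{-1})$. Equation (23) therefore becomes

$$R=\frac{12T''}{T^3}+O\!\left(\frac1{(1+\varepsilon^2)T^4}\right),$$

where the error $O(h^{1/7})$ has been absorbed. Since $T''=\frac14{\rm Re}\,\psi''(a+i\varepsilon/2)$, this is (24).

For $h^{-1/20}\le|\varepsilon|\le E_*/h$, use Theorem 1 with $\delta=1/20$, together with (14):

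$$R=\frac{12}{\varepsilon^2T_c^3}\left[1+O(1/T_c)\right]+O(\ell^c\varepsilon^{-4}).$$

In this range $T=T_c+O(1/|\varepsilon|)$ and ${\rm Re}\,\psi''(a+i\varepsilon/2)=4/\varepsilon^2+O(|\varepsilon|^{-3})$. This again gives (24). ∎

### D. Sign change and position of the minimum

The profile in (24) is

$${\rm Re}\,\psi''(a+i\varepsilon/2)=-2\sum_{j\ge0}{\rm Re}\,(j+a+i\varepsilon/2)^{-3}.$$

It is negative for $|\varepsilon|\le2a/\sqrt3$ and positive for large $|\varepsilon|$. The triangle inequality shows that its unique global minimum is at $\varepsilon=0$. Its second derivative there is $-\psi^{(4)}(a)/4>0$.

Fix a large $n$ and vary $k$ over the range where $|h\varepsilon|\le E_*$. The level crosses the barrier top once, since $\partial_kE=X>0$. Weyl's law gives $h\asymp1/n$, so $T=\ln n+O(1)$ for bounded $\varepsilon$.

By (24), $R$ is positive and of order $n^{-2}$ at both ends of this range, and it is negative near the crossing. The values $\psi''(\frac14)=-56\zeta(3)-2\pi^3$ and $\psi''(\frac34)=-56\zeta(3)+2\pi^3$ give, for the minimum over this range,

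$$\min_kR=-\frac{6\left[28\zeta(3)+(-1)^n\pi^3\right]}{\ln^3n}\left[1+O\!\left(\frac1{\ln n}\right)\right]. \tag{30}$$

Equation (23) also locates the minimum. Its right side is even in $\varepsilon$. After multiplication by $\ell^3$, it converges with two derivatives to $3\,{\rm Re}\,\psi''$ on bounded intervals. Over such an interval $\ln h$ changes only by $O(h\ell)$, by (27). Any minimizer therefore satisfies $\varepsilon^2=O(\ell^3h^{1/7})$.

The level spacing in $\varepsilon$ is asymptotic to $2\pi/T$. Thus the minimum of the curvature marks the crossing of the barrier top to within a vanishing fraction of one spacing.

## VI. Conclusions

We obtained the CMT of the quartic oscillator in closed form for every periodic orbit. It sums the series of Ref. [6] and is regular at $k=0$. We proved that it gives the semiclassical limit of both the QMT and its curvature, down to energies $\hbar^{1-\delta}$ from the barrier top.

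At the separatrix, the length $\sqrt{A^{\rm cl}}$ of the scaling vector field vanishes, so the classical surface pinches. Quantum mechanics replaces the pinch by a neck of negative curvature, described by (22) and (23). There $g_{11}$ keeps its usual order $\hbar^{-2}$, while $|R|$ is enhanced by a factor of order $n^2/\ln^3n$. For excited states, this makes precise the connection between curvature extrema and delocalization proposed in Ref. [6].

Theorems 1 and 2 are asymptotic in the quantum number and do not give the positions of the ground-state extrema. For that state, Eqs. (4), (9) and (10) determine the full metric from $E_0$ and $\partial_kE_0$. They hold also for $k\le0$, which the quantum series of Refs. [6,7] do not reach.

## Appendix A: Differentiation of the estimates

Suppose that at $k_0$ a bounded eigenvalue $E$ is separated by $\gamma\le1$ from the other eigenvalues of its parity. We work in that parity sector.

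As quadratic forms, $q^4\lesssim H+{\rm const}$, uniformly in $\hbar$. Hence $\|Y(H-\zeta)^{-1}\|\lesssim1/\gamma$ on the circle $|\zeta-E|=\gamma/2$. By the Neumann series, the spectral projection $\mathcal P(k)$ is holomorphic and close to $\mathcal P(k_0)$ on a complex disc of radius $\asymp\gamma$.

On this disc, $|E(k)-E(k_0)|<\gamma/2$, and

$$\Psi(k)=\frac{\mathcal P(k)\Psi(k_0)}{\langle\Psi(k_0)|\mathcal P(k)\Psi(k_0)\rangle^{1/2}}$$

is holomorphic and bounded. On the disc of half the radius, Cauchy's estimate gives, for $j\ge1$,

$$\partial_k^jE=O(\gamma^{1-j}),\qquad \|\partial_k^j\Psi\|=O(\gamma^{-j}),\qquad \partial_k^jC=O(\hbar^2\gamma^{-2-j}). \tag{A1}$$

We also use the Landau–Kolmogorov inequality. If $|f|\le\eta$ and $|f^{(M)}|\le K$ on an interval of unit length, with $K\ge\eta$, then

$$|f^{(j)}|\le c_M\,\eta^{1-j/M}K^{j/M},\qquad 0\le j\le M. \tag{A2}$$

## Appendix B: Solutions near the barrier energy

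The rule (25) is known in various forms [9–11]. We derive it with the uniform error needed above.

Here $V=-q^2/2+q^4/4$, $E=h\varepsilon$ and $|\varepsilon|\le h^{-1/12}$. Let $q_+$ be the outer turning point, and put $q_1=h^{1/3}$ and $q_2=\sqrt2-h^{1/3}$.

### 1. Outer region

On $[1,\infty)$, the decaying solution and its derivative have a uniform Airy approximation, with error $O(h)$ relative to the envelope [18, Chap. 11]. On an allowed interval, the relative error of the Liouville–Green approximation is [18, Chap. 6]

$$O\!\left(h\int p^{-1/2}\,\big|(p^{-1/2})''\big|\,dq\right).$$

On $[q_1,1]$ we have $p\asymp q$, so this error is $O(h/q_1^2)=O(h^{1/3})$. We can therefore normalize $u_\varepsilon$ so that, on $[q_1,q_2]$,

$$u_\varepsilon=p^{-1/2}\left[\cos\varphi+O(h^{1/3})\right],\qquad hu_\varepsilon'=p^{1/2}\left[\sin\varphi+O(h^{1/3})\right],\qquad \varphi=\frac1h\int_q^{q_+}p\,dq-\frac\pi4 .$$

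Near the turning point the Airy approximation gives $|u_\varepsilon|\lesssim|q-q_+|^{-1/4}$, with exponential decay beyond it on the scale $h^{2/3}$. Hence $\int_{q_2}^\infty Yu_\varepsilon^2\,dq=O(h^{1/6})$.

Put $q=\sqrt2\,{\rm sech}\,\tau$. The second $E$ derivative of $\int_q^{q_+}p\,dq$ is $O(q^{-2}+(q_+-q)^{-1/2})$. Taylor's formula at $E=0$ then gives, on $[q_1,q_2]$,

$$\varphi=\frac{2}{3h}\tanh^3\tau+\varepsilon\tau-\frac\pi4+O(h^{1/6}),\qquad \frac{dq}{p}=-\left[1+O(h^{1/4})\right]d\tau. \tag{B1}$$

In the product $u_\varepsilon u_{\varepsilon'}$, the sum of the explicit phases has $\tau$ derivative

$$\frac4h\tanh^2\tau\,{\rm sech}^2\tau+\varepsilon+\varepsilon'\gtrsim h^{-1/3}.$$

This derivative has a single extremum. Integration by parts therefore bounds the corresponding contribution by $O(h^{1/3})$.

The difference of the phases contributes

$$\frac12\int_0^\infty{\rm sech}^2\tau\,\cos[(\varepsilon-\varepsilon')\tau]\,d\tau+O(h^{1/6})=\frac14\hat Y(\varepsilon-\varepsilon')+O(h^{1/6}).$$

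This proves (26).

### 2. Inner region and matching

First omit the quartic term and set $x=q/\sqrt h$. The solution with the required parity is

$$x^{2a-1/2}e^{-ix^2/2}\,{}_1F_1(a+i\varepsilon/2;\,2a;\,ix^2).$$

As $x\to\infty$ it is a constant multiple of $x^{-1/2}[\cos\vartheta+o(1)]$, where [20, Sec. 13.7]

$$\vartheta=\frac{x^2}2+\varepsilon\ln x-\frac{\pi a}2-\arg\Gamma\!\left(a+\frac{i\varepsilon}2\right).$$

The Liouville–Green bound carries this form, and its derivative, down to $x_1=h^{-1/6}$. The error is $O((1+\varepsilon^2)/x_1^2)=O(h^{1/6})$.

For the solution of the full equation with this parity, define a continuous Prüfer angle by $u=r\cos\theta_L$ and $hu'=-q_1r\sin\theta_L$. It satisfies

$$h\theta_L'=q_1\sin^2\theta_L+\frac{2(E-V)}{q_1}\cos^2\theta_L ,$$

so it increases with $E-V$. On $[0,q_1]$ we have $0\le q^4/4\le h^{4/3}/4$. Thus $\theta_L(q_1)$ lies between the angles of the inverted oscillator at $\varepsilon-h^{1/3}/4$ and at $\varepsilon$.

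Since $\partial_\varepsilon\vartheta=O(\ell)$, it follows that $\theta_L(q_1)=\vartheta(x_1)+O(h^{1/6})$ up to a multiple of $\pi$. By continuity, that multiple does not depend on $\varepsilon$.

For the decaying solution, define $\theta_R$ at $q_1$ by $u_\varepsilon=r\cos\theta_R$ and $hu_\varepsilon'=q_1r\sin\theta_R$. Equation (B1) gives

$$\theta_R=\frac2{3h}-\frac{x_1^2}2+\frac\varepsilon2\ln\frac8h-\varepsilon\ln x_1-\frac\pi4+O(h^{1/6}).$$

By Sturm comparison, $\theta_L+\theta_R$ is continuous and strictly increasing in $\varepsilon$. Eigenvalues occur exactly where it is a multiple of $\pi$. Adding the two expressions proves (25), with one eigenvalue for each consecutive integer.
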